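\documentclass[aps,pra,10pt,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\sog}{\mathfrak{so}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Why odd? Reversible interactions between Bloch balls of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-level system with $n$ mutually unbiased questions is modelled by the $n$-dimensional Bloch ball. Known no-go theorems forbid such systems from interacting unless $n=3$, but they require that each ball can still be rotated freely inside the composite. We drop this requirement and find every continuous reversible evolution of every locally tomographic composite of two balls. Interaction is possible if and only if both dimensions are odd. The four-question hyperbit therefore has no continuous interaction with any ball, whereas two five-question systems can be reversibly entangled. Beyond two qubits the coupling is always of Ising type, and it conserves one question on each ball of dimension five or more. When a ball with $n\neq3$ does keep a transitive group of rotations, we show that it has no continuous interaction with any finite-dimensional system, apart from classical control. For any number of hyperbits that keep all their rotations, even the discrete reversible transformations are local up to a permutation.
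\end{abstract}

\maketitle

\textit{Introduction---}
The Bloch ball of a qubit has three dimensions, one for each mutually unbiased question. A leading explanation of this number is that balls of other dimensions cannot interact. Masanes \emph{et al.}~\cite{MMPA} proved this for locally tomographic composites of two balls of equal dimension, and Krumm and M\"uller~\cite{KM} for any number of them. For identical three-dimensional balls, de la Torre \emph{et al.}~\cite{Torre} showed that one continuous reversible interaction already yields quantum theory. Recently Hance~\cite{Hance} examined the four-dimensional ball, named the hyperbit after Ref.~\cite{PW}. That work builds an entangled composite of two hyperbits inside four qubits, and shows that every one-parameter group of four-qubit unitaries preserving its observables is local.

In all these results the composite is invariant under local rotations that carry any pure state of a ball to any other, and the general proofs work by averaging over those rotations. Yet a composite need not inherit the symmetries of its parts: reflecting the Bloch ball is a symmetry of one qubit, but not of one qubit in an entangled pair. Is it the dimension that forbids interaction, or the symmetry?

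Here we show that the answer depends on parity. We classify the continuous reversible dynamics of two balls of any dimensions, assuming no symmetry (Theorem~\ref{thm:main}). If either dimension is even, the dynamics is local. This extends Hance's theorem from one composite and its ambient unitaries to all composites and all linear dynamics. If both dimensions are odd, interacting composites exist, so the no-go theorems fail there without their symmetry assumption. Oddness has appeared before as an intermediate step of reconstructions~\cite{DB,MM}, where it is derived from a subspace axiom together with transitivity. Here it is necessary and sufficient for interaction.

We then restore symmetry on one ball only and allow its partner to be any system, a case of Al-Safi and Short's question about unlike systems~\cite{AS}. For $n\neq3$ nothing survives but classical control (Theorem~\ref{thm:partner}). The same argument extends Ref.~\cite{KM} to unequal dimensions and all transitive local groups, and for full rotation groups in dimensions four and higher it also removes the assumption of continuity (Theorem~\ref{thm:network}). Table~\ref{tab:compare} compares the hypotheses. Separately, Appendix~\ref{app:24} settles the contextuality threshold left open in Ref.~\cite{Hance}.

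All ball dimensions $n,m$ below are at least $2$. Primes mark objects belonging to the second ball.

\begin{table*}[t]
\caption{Results on the continuous reversible dynamics of Bloch balls in locally tomographic composites.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{llll}
result & systems & local symmetry & conclusion\\
\hline
Ref.~\cite{Hance} & two $4$-balls inside four qubits & $O(4)$ on both & local\\
Ref.~\cite{MMPA} & two $n$-balls, $n\neq3$ & transitive on both & local\\
Ref.~\cite{KM} & any number of $n$-balls, $n\neq3$ & $SO(n)$ on each & local\\
Theorem~\ref{thm:main} & an $n$-ball and an $m$-ball & none & all generators found; interaction iff $n,m$ odd\\
Theorem~\ref{thm:partner} & an $n$-ball, $n\neq3$, and any system & transitive on the ball & local up to classical control\\
Theorem~\ref{thm:network} & any number of balls, dimensions $\neq3$ & transitive on each & local\\
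\end{tabular}
\end{ruledtabular}
\end{table*}

\textit{Composites and their generators---}
A system is a compact convex set of states that spans a finite-dimensional real vector space and on which a linear functional $u$ equals $1$. Its effects are the linear functionals with values in $[0,1]$ on states~\cite{Barrett}. The $n$-ball lives in $V_n=\R e_0\oplus\R^n$. Its states are $v(a)=e_0+a$ with $|a|\le1$, its unit is $u=e_0\T$, and the question along a unit vector $x$ has effects $\tfrac12v(\pm x)\T$.

\begin{definition}
A \emph{composite} of several systems is a compact convex set of normalised vectors in the tensor product of their spaces, which contains all product states and on which all product effects are nonnegative. Its \emph{reversible transformations} are the linear maps that take it onto itself. They form a compact group, and its \emph{generators} are the elements of the Lie algebra of that group.
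\end{definition}

The use of the tensor product expresses no-signalling and local tomography. A generator is \emph{local} if it is a sum of terms each acting on one factor.

A linear map $X$ is a generator of some composite if and only if, for all real $t$, the map $e^{tX}$ preserves normalisation and gives every product effect a nonnegative value on every product state. Necessity is clear. For sufficiency, take the closed convex hull of the orbits of the product states. It is bounded because the product effects span the dual space and take values in $[0,1]$ on it.

We extend $\sog(n)$ to $V_n$ by letting it annihilate $e_0$. For $q\in\R^n$ define the \emph{boost} $B_q=qe_0\T+e_0q\T$, and write $B_i=B_{e_i}$. The identity, the boosts and $\sog(n)$ span a Lie algebra $\lf_n$.

In the next two lemmas $X$ is a generator of a composite whose first factor is an $n$-ball. The other factors have joint space $W$ and unit $u$, and $\omega$ and $f$ range over their product states and product effects. For $\phi,\psi\in V_n$ we call the partial matrix element $\phi\T X\psi\in\End W$ a \emph{block} of $X$. The first lemma is the first-order constraint of Refs.~\cite{Torre,MMPA,KM}.

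\begin{lemma}
\label{lem:first}
$X\in\lf_n\ot\End W$. More precisely,
\begin{equation}
\label{eq:first}
X=\1\ot Y_0+\textstyle\sum_iB_i\ot Y_i+X_{\rm rot},
\end{equation}
with $X_{\rm rot}\in\sog(n)\ot\End W$ and $uY_0=uY_i=0$.
\end{lemma}

\begin{proof}
For unit $a$, the nonnegative function $f(v(-a)\T e^{tX}v(a)\,\omega)$ vanishes at $t=0$, and hence so does its derivative. Thus $v(-a)\T Xv(a)=0$. For a matrix $\left(\begin{smallmatrix}c&p\T\\q&D\end{smallmatrix}\right)$ this condition reads $c+(p-q)\cdot a-a\T Da=0$. Its odd part gives $p=q$, and its even part makes $D-c\1$ antisymmetric. The conditions on $Y_0$ and $Y_i$ express normalisation.
\end{proof}

\begin{lemma}
\label{lem:second}
Fix a unit vector $a$, let $\alpha$ run over an orthonormal basis of $a^\perp\subset\R^n$, and put $K_\alpha=\alpha\T Xv(a)$. For all real $\xi_\alpha$, the map
\begin{equation}
\Phi=\textstyle\sum_\alpha(K_\alpha-\xi_\alpha\1)^2
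\end{equation}
satisfies $f(\Phi\omega)\ge0$ for all $f$ and $\omega$.
\end{lemma}

\begin{proof}
For $M\in\lf_n$ the vector $Mv(a)$ is orthogonal to $v(-a)$, so it lies in the span of $v(a)$ and $a^\perp$. Also $v(-a)\T M\alpha=\alpha\T Mv(a)$, as one checks for the identity, a boost and a rotation generator. Hence $v(-a)\T X^2v(a)=\sum_\alpha K_\alpha^2$. Let $\xi=\sum_\alpha\xi_\alpha\alpha$ and $x=-(a+t\xi)/|a+t\xi|$, so that
\[
v(x)=v(-a)-t\xi+\tfrac12t^2|\xi|^2a+O(t^3).
\]
Then $v(x)\T e^{tX}v(a)=\tfrac12t^2\Phi+O(t^3)$, and the claim follows from nonnegativity of probabilities.
\end{proof}

The case $\xi=0$ is a second-order constraint used in Refs.~\cite{Torre,MMPA,KM}. A nonzero $\xi$ lets the measured question follow the moving state, and this freedom will take the place of averaging over local rotations.

\textit{Two balls---}
For a qubit let $A_q\in\sog(3)$ be the map $a\mapsto q\times a$, with $A_i=A_{e_i}$. Then $-i[\sigma_j,\cdot\,]=2A_j$ and $\{\sigma_j,\cdot\,\}=2B_j$, so
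\begin{equation}
\label{eq:quantum}
-i[\tfrac12\sigma_j\ot\sigma_k,\cdot\,]=A_j\ot B_k+B_j\ot A_k .
\end{equation}
The part of this structure that generalises is a single axis with a quarter turn about it.

\begin{definition}
A \emph{complex axis} of the $n$-ball is a unit vector $z$ together with $J\in\sog(n)$ such that $J^2=-\Pi_z$, where $\Pi_z$ projects onto $z^\perp\subset\R^n$.
\end{definition}

Such a $J$ is a complex structure on $z^\perp$, so a complex axis exists exactly when $n$ is odd. It satisfies
\begin{equation}
\label{eq:axis}
JB_z=B_zJ=0,\qquad B_z^2-J^2=\1 .
\end{equation}

\begin{theorem}
\label{thm:main}
A linear map $X$ is a nonlocal generator of some composite of the $n$-ball and the $m$-ball if and only if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $n=m=3$, and $X$ is $-i[H,\cdot\,]$ for an interacting two-qubit Hamiltonian $H$, or the conjugate of such a map by partial transposition.
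\item $n$ and $m$ are odd and not both $3$, and
\begin{equation}
\label{eq:ising}
X=g(B_z\ot J'+J\ot B_{z'})+L\ot\1+\1\ot L'
\end{equation}
for some $g>0$, complex axes $(z,J)$ and $(z',J')$, and $L\in\sog(n)$, $L'\in\sog(m)$, where $[L,J]=0$ if $n\ge5$ and $[L',J']=0$ if $m\ge5$.
\end{enumerate}
In particular, if $n$ or $m$ is even, every generator of every composite is local.
\end{theorem}

\begin{proof}[Proof of sufficiency]
All the listed maps preserve normalisation. In case (a) the probabilities are nonnegative because quantum probabilities are, and because partial transposition permutes the product states and the product effects.

In case (b), if $L$ commutes with $J$ then $Lz=0$, so $L\ot\1$ commutes with $X$. It then only rotates the product effects and can be discarded. We may therefore take $L=0$ unless $n=3$, and $L'=0$ unless $m=3$. Given a state $v(a)\ot v(b)$, choose a $J$-invariant three-dimensional subspace $E$ containing $z$ and $a$, oriented so that $J=A_z$ on it. Choose $E'$ likewise. The subspace $(\R e_0\oplus E)\ot(\R e_0\oplus E')$ contains the state and is invariant under $X$. By Eq.~\eqref{eq:quantum}, $X$ acts there as the two-qubit Hamiltonian $\tfrac g2\sigma_z\ot\sigma_z$ plus local fields. An effect of a ball restricts to an effect of any three-dimensional section, so every probability is a quantum one.
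\end{proof}

These evolutions entangle. Put $X_0=B_z\ot J'+J\ot B_{z'}$. For unit vectors $a\perp z$ and $b\perp z'$,
\begin{equation}
\label{eq:orbit}
\begin{split}
e^{tX_0}v(a)\ot v(b)={}&e_0\ot e_0+a\ot b\\
&+\cos t\,(a\ot e_0+e_0\ot b)\\
&+\sin t\,(Ja\ot z'+z\ot J'b).
\end{split}
\end{equation}
At $t=\pi/2$ three pairs of unbiased questions are perfectly correlated, and the CHSH value reaches $2\sqrt2$. Each orbit lies in a copy of two qubits, but the copy depends on the initial state.

Necessity rests on applying Lemma~\ref{lem:second} to each ball in turn. The two resulting inequalities point in opposite directions, so both are equalities.

\begin{proposition}
\label{prop:balance}
Every generator of a composite of two balls has the form
\begin{equation}
\label{eq:form}
X=L\ot\1+\1\ot L'+\textstyle\sum_iB_i\ot P_i+\sum_kQ_k\ot B_k
\end{equation}
with $L,Q_k\in\sog(n)$ and $L',P_i\in\sog(m)$. Write $P(a)=\sum_ia_iP_i$ and $Q(b)=\sum_kb_kQ_k$. For all unit $a,b$,
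\begin{equation}
\label{eq:balance}
\textstyle\sum_k|Q_ka|^2-|Q(b)a|^2=\sum_i|P_ib|^2-|P(a)b|^2 ,
\end{equation}
and if $m\neq3$ then also
\begin{equation}
\label{eq:orth}
P\big(Q(b)a\big)\,b=0 .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:first}, applied to both balls, gives Eq.~\eqref{eq:form} up to a further term $R\in\sog(n)\ot\sog(m)$. In Lemma~\ref{lem:second} we then have
\[
K_\alpha=(\alpha\cdot La)\1+B_{q_\alpha}+P(\alpha)+R_\alpha ,
\]
where $(q_\alpha)_k=\alpha\cdot Q_ka$ and $R_\alpha=\alpha\T Ra\in\sog(m)$. Choose $\xi_\alpha=\alpha\cdot La+q_\alpha\cdot b$. The map $K_\alpha-\xi_\alpha\1$ and its transpose send $v(b)$ to $\Pi_bq_\alpha\pm(P(\alpha)+R_\alpha)b$ respectively. Therefore
\[
v(b)\T\Phi v(b)=\textstyle\sum_\alpha\big(|\Pi_bq_\alpha|^2-|(P(\alpha)+R_\alpha)b|^2\big)\ge0 .
\]
The sums $\mathsf q=\sum_\alpha|\Pi_bq_\alpha|^2$ and $\mathsf p=\sum_\alpha|P(\alpha)b|^2$ are the left and right sides of Eq.~\eqref{eq:balance}. Replacing $a$ by $-a$, with the same basis $\alpha$, changes the signs of $q_\alpha$ and $R_\alpha$. Averaging the two inequalities gives
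\[
\mathsf q\ge\mathsf p+|R(a\ot b)|^2 .
\]
Exchanging the balls gives $\mathsf p\ge\mathsf q+|R(a\ot b)|^2$. Hence $R=0$ and $\mathsf p=\mathsf q$.

The nonnegative function $y\mapsto v(y)\T\Phi v(b)$ on the unit sphere now vanishes at $y=b$, so its gradient along the sphere vanishes there:
\[
\Pi_b\textstyle\sum_\alpha\big(P(\alpha)-q_\alpha\cdot b\big)\big(\Pi_bq_\alpha+P(\alpha)b\big)=0 .
\]
Take the part that is odd under $a\mapsto-a$, and use $\sum_\alpha(q_\alpha\cdot b)\alpha=Q(b)a$. With $r=\sum_\alpha P(\alpha)q_\alpha$, which does not depend on $b$, the result is
\[
2P\big(Q(b)a\big)b=r-(r\cdot b)b .
\]
Summing over $b=e_1,\dots,e_m$ gives $2r=(m-1)r$. So $r=0$ unless $m=3$, which proves Eq.~\eqref{eq:orth}.
\end{proof}

The equation $2r=(m-1)r$ is where three becomes special. Appendix~\ref{app:main} completes the proof of Theorem~\ref{thm:main}. It shows that for $m\neq3$ each nonzero $Q(b)$ is invertible on a hyperplane and zero on its normal. An invertible antisymmetric matrix has even size, so $n$ must be odd. The conditions on $L$ and $L'$ come from the fourth order in $t$.

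\begin{remark}[Broken symmetry]
For $n\ge5$ the evolution \eqref{eq:ising} conserves the question along $z$. Moreover, adding a local generator of the same composite to $X$ gives another generator with the same complex axis. So in an interacting composite every continuous local symmetry of that ball fixes $z$. This recovers the no-go theorem of Ref.~\cite{MMPA} without the classification of transitive groups, and from transitivity on one ball only. It also explains why Ref.~\cite{Hance} finds no interaction after adding a fifth question to each hyperbit: that composite is invariant under local $SO(5)$.
\end{remark}

\textit{Arbitrary partners and networks---}
The \emph{local group} of a ball in a composite consists of those $O\in O(n)$ that, acting on that ball alone, are reversible transformations of the composite. We call the ball \emph{symmetric} if its local group contains the inversion $a\mapsto-a$, or if $n\neq3$ and its local group is transitive on pure states. The first alternative is a single discrete symmetry; Daki\'c and Brukner~\cite{DB} used it to exclude even $n$ from their reconstruction.

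\begin{theorem}
\label{thm:partner}
Let a ball be symmetric in a composite with an arbitrary system, whose space is $W$. Every generator has the form
\begin{equation}
X=\1\ot Y+\textstyle\sum_cL_c\ot D_c ,
\end{equation}
where $Y$ generates reversible transformations of the partner, $L_c\in\sog(n)$, and the $D_c$ are the projections of a decomposition $W=\bigoplus_cW_c$ in which each pure state of the partner lies in a single summand.
\end{theorem}

The index $c$ is a classical label carried by the partner, which selects a rotation of the ball. A quantum system without superselection rules has no such label, so its joint continuous dynamics with a symmetric ball is local.

\begin{theorem}
\label{thm:network}
In a composite of balls of dimensions $n_1,\dots,n_N$, all symmetric, every generator is local. If all $n_k\ge4$ and the local groups contain $SO(n_k)$, then every reversible transformation, connected to the identity or not, is a permutation of balls of equal dimension followed by an element of $\prod_kO(n_k)$.
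\end{theorem}

Both theorems are proved in Appendix~\ref{app:sym}. The second statement is the counterpart for balls of the theorem of Gross \emph{et al.}~\cite{Gross} on boxworld. Applied to Hance's composite, it shows that local $O(4)$ and the swap generate all reversible transformations, whether or not one asks that they come from four-qubit unitaries.

\textit{Discussion---}
Interaction constrains the number of unbiased questions in two stages. For two balls to interact continuously at all, both numbers must be odd. For a ball to interact without singling out one of its questions, its number must be three. The hyperbit fails at the first stage, so its isolation from another ball does not depend on any symmetry. The five-ball fails only at the second. Algebraic closure, which is the obstruction inside the quantum realisation of Ref.~\cite{Hance}, is not the general criterion: the rebit is closed under symmetrised products and cannot interact in a locally tomographic composite with a ball, while the seven-ball is not closed and can.

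We assume local tomography throughout, and the interacting composites for $n\ge5$ give up transitivity on pure states. Two questions remain open when no symmetry is assumed. One is whether two hyperbits admit a discrete entangling gate. The other is whether an even ball can take part in an irreducibly many-body interaction, of the kind proposed in a different setting by Daki\'c and Brukner~\cite{DB2}.

\appendix

\section{Necessity in Theorem~\ref{thm:main}}
\label{app:main}

Let $X$ be a nonlocal generator, written as in Eq.~\eqref{eq:form}. Summing Eq.~\eqref{eq:balance} over basis vectors $a$ and $b$ gives $(m-1)\sum_k\tr Q_k\T Q_k=(n-1)\sum_i\tr P_i\T P_i$. Hence neither $P$ nor $Q$ is identically zero.

\begin{proof}[The interaction term for $n=m=3$]
Write $Q_k=\sum_iM_{ik}A_i$ and $P_i=\sum_k\tilde M_{ik}A_k$. Multiply the two sums in Eq.~\eqref{eq:balance} by $b\cdot b$ and $a\cdot a$ respectively. This makes it a polynomial identity, which then holds for complex vectors with the bilinear dot product. Where $a\cdot a=b\cdot b=0$, Lagrange's identity for the cross product reduces it to
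\[
(a\cdot Mb)^2=(a\cdot\tilde Mb)^2 .
\]
The set of these pairs is a product of two irreducible quadric cones, so it is irreducible, and one of the factors $a\cdot(M\mp\tilde M)b$ vanishes on all of it. Null vectors span $\C^3$, so $\tilde M=\pm M$. For the plus sign, $X$ is Hamiltonian by Eq.~\eqref{eq:quantum}. Conjugation by the inversion of the second ball sends $B_k\mapsto-B_k$ and fixes $A_k$, so it exchanges the two signs. That inversion is $\rho\mapsto\sigma_y\rho\T\sigma_y$, which gives case (a).
\end{proof}

\begin{proof}[The interaction term in the other cases]
Exchanging the balls if necessary, assume $m\neq3$. Let $\Gamma=\sum_kQ_k\T Q_k$ have eigenvalues $0\le\gamma_1\le\dots\le\gamma_n$. For unit $b$ let $S_b$ be the linear map $a\mapsto P(a)b$, and put $s(b)=\tr S_b\T S_b=\sum_i|P_ib|^2$. Equation~\eqref{eq:balance} says
\[
\Gamma-s(b)\1=Q(b)\T Q(b)-S_b\T S_b ,
\]
and Eq.~\eqref{eq:orth} says $S_bQ(b)=0$. As $Q(b)$ is antisymmetric, the two positive semidefinite matrices on the right have product zero. They are therefore the positive and negative parts of the left side:
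\begin{equation}
\label{eq:parts}
\begin{split}
Q(b)\T Q(b)&=(\Gamma-s(b)\1)_+ ,\\
S_b\T S_b&=(s(b)\1-\Gamma)_+ .
\end{split}
\end{equation}
Summing the first over a basis and taking the trace of the second,
\begin{equation}
\label{eq:sums}
\Gamma=\textstyle\sum_k(\Gamma-s(e_k)\1)_+ ,\qquad h(s(b))=0,
\end{equation}
where $h(s)=\sum_i(s-\gamma_i)_+-s$.

Suppose $\gamma_1>0$. The convex function $h$ is negative on $(0,\gamma_1]$, so it has at most one positive zero, and that zero exceeds $\gamma_1$. The continuous function $s(b)$ on the connected sphere then takes at most two values, so it is constant. It is nonzero because $P\neq0$, so $s>\gamma_1$. Evaluating Eq.~\eqref{eq:sums} on the lowest eigenvector of $\Gamma$ gives $\gamma_1=0$, a contradiction.

So $\gamma_1=0$, and $h(s(b))=0$ now means $s(b)\le\gamma_2$. Since $s$ is not identically zero, $\gamma_2>0$, and the kernel of $\Gamma$ is spanned by a unit vector $z$. By Eq.~\eqref{eq:parts}, $S_b\T S_b=s(b)zz\T$, so
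\[
P(a)=(z\cdot a)P(z),\qquad s(b)=|P(z)b|^2 .
\]
Also $(\Gamma-s(b)\1)_+=\Gamma-s(b)\Pi_z$, so Eq.~\eqref{eq:sums} gives $(m-1)\Gamma=\sum_ks(e_k)\Pi_z$. Thus $\Gamma=g^2\Pi_z$ for some $g>0$, and
\begin{equation}
\label{eq:QQ}
Q(b)\T Q(b)=\big(g^2-|P(z)b|^2\big)\Pi_z .
\end{equation}

Next, $Q(b)=(z'\cdot b)Q(z')$ for some unit $z'$. If $n\neq3$, this is the preceding argument with the balls exchanged. If $n=3$, it holds because every $Q(b)$ annihilates $z$ and so is a multiple of $A_z$. Hence $Q(z')\T Q(z')=\Gamma=g^2\Pi_z$, so $Q(z')=gJ$ for a complex axis $(z,J)$. Equation~\eqref{eq:QQ} becomes $|P(z)b|^2=g^2(1-(z'\cdot b)^2)$, so $P(z)=gJ'$ for a complex axis $(z',J')$. Both dimensions are odd, and $X$ has the form \eqref{eq:ising}.
\end{proof}

\begin{proof}[The local terms]
This part treats the two balls alike. Rescale time so that $g=1$, and write $X=X_0+\Lambda$ with $\Lambda=L\ot\1+\1\ot L'$. Abbreviate $B=B_z$ and $B'=B_{z'}$. Split $L=L_0+L_1+L_2$, where $L_1=wz\T-zw\T$ with $w=Lz$, and where $L_0,L_2\in\sog(z^\perp)$ respectively commute and anticommute with $J$. Split $L'$ likewise. We show that $L_2=0$, and that $w=0$ if $n\ge5$.

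Direct multiplication gives $[B,[B,L]]=L_1$ and $[J,[J,L]]=-L_1-4L_2$. By Eq.~\eqref{eq:axis},
\begin{equation}
\label{eq:double}
\begin{split}
[X_0,[X_0,L\ot\1]]&=L_1\ot J'^2-(L_1+4L_2)\ot B'^2\\
&=-L_1\ot\1-4L_2\ot B'^2 ,
\end{split}
\end{equation}
and similarly for $L'$.

The map $U=e^{-t\Lambda/2}e^{tX}e^{-t\Lambda/2}$ is orthogonal, as $X_0$ and $\Lambda$ are antisymmetric. It differs from $e^{tX}$ by local rotations, so for unit vectors
\[
F(x,y;a,b)=\langle v(x)\ot v(y),U\,v(a)\ot v(b)\rangle\ge0 .
\]
The symmetric Baker--Campbell--Hausdorff formula gives $\log U=tX_0+t^3X_3+O(t^5)$, with
\[
X_3=\tfrac1{24}[\Lambda,[\Lambda,X_0]]-\tfrac1{12}[X_0,[X_0,\Lambda]] .
\]
Hence $U=e^{tX_0}+t^3X_3+\tfrac12t^4\{X_0,X_3\}+O(t^5)$.

Fix unit vectors $a\perp z$ and $b\perp z'$. Since $X_0(a\ot b)=0$ and $U$ is orthogonal,
\[
1-\langle a\ot b,U\,a\ot b\rangle=\tfrac12|(U-\1)\,a\ot b|^2=O(t^6).
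\]
The sum of $F(-a,b;a,b)+F(a,-b;a,b)$ over the four sign changes of $a$ and $b$ is eight times this quantity. Each term is nonnegative, so
\begin{equation}
\label{eq:six}
F(a,-b;a,b)=O(t^6).
\end{equation}

Now let $x\perp z$ be a unit vector. A term of $X_3$ whose second factor lies in $\lf_m$ vanishes between $v(-b)$ and $v(b)$. By Eq.~\eqref{eq:double} the only other term is $\tfrac13L_2\ot B'^2$. Together with Eq.~\eqref{eq:orbit} this gives
\begin{align*}
F(x,-b;a,b)={}&(1-\cos t)(1-x\cdot a)+\tfrac13t^3\,x\cdot L_2a\\
&+t^4\kappa(x)+O(t^5),
\end{align*}
where $\kappa(x)=\tfrac12\langle v(x)\ot v(-b),\{X_0,X_3\}v(a)\ot v(b)\rangle$. Equation~\eqref{eq:six} forces $\kappa(a)=0$. For $x=(a+t\delta)/|a+t\delta|$ with $\delta\perp a,z$ we get
\[
F=t^4\big(\tfrac14|\delta|^2+\tfrac13\delta\cdot L_2a\big)+O(t^5).
\]
The choice $\delta=-L_2a$ shows that $L_2a=0$. So $L_2=0$, and likewise $L_2'=0$.

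It remains to evaluate $\kappa(a)=0$. Put $\phi=Ja\ot z'$ and $\psi=z\ot J'b$, so that $X_0\,v(a)\ot v(\pm b)=\phi\pm\psi$. By antisymmetry of $X_0$ and $X_3$,
\[
\kappa(a)=\langle\psi,X_3\,v(a)\ot b\rangle-\langle\phi,X_3\,v(a)\ot e_0\rangle .
\]
The part that is even in $a$ gives
\begin{equation}
\label{eq:fourth}
\langle\phi,X_3\,a\ot e_0\rangle=\langle\psi,X_3\,e_0\ot b\rangle .
\end{equation}
By Eq.~\eqref{eq:double}, $[X_0,[X_0,\Lambda]]$ is now local, so it contributes to neither side. The terms of $[\Lambda,[\Lambda,X_0]]$ coming from $B\ot J'$ annihilate $a\ot e_0$. Since $[L',B_q]=B_{L'q}$, the others are
\[
[L,[L,J]]\ot B_{z'}+2[L,J]\ot B_{w'}+J\ot B_{L'w'} .
\]
Thus $24$ times the left side of Eq.~\eqref{eq:fourth} equals $Ja\cdot[L,[L,J]]a-|w'|^2$. Here $[L,J]=z(Jw)\T-(Jw)z\T$, so
\[
\Pi_z[L,[L,J]]a=(Jw\cdot a)\,w-(w\cdot a)\,Jw .
\]
Treating the right side in the same way, Eq.~\eqref{eq:fourth} becomes
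\begin{multline*}
(w\cdot a)^2+(w\cdot Ja)^2+|w'|^2\\=(w'\cdot b)^2+(w'\cdot J'b)^2+|w|^2 .
\end{multline*}
The left side is therefore independent of $a$. If $n\ge5$ and $w\neq0$, we can take $a$ either along $w$ or orthogonal to $z$, $w$ and $Jw$, and the two values differ. So $w=0$, and $L=L_0$ commutes with $J$. The same holds for $L'$ if $m\ge5$.
\end{proof}

\section{Symmetric balls}
\label{app:sym}

The partner of the ball is either one arbitrary system or a collection of balls, with the notation of Lemma~\ref{lem:first}. We use three facts.

(i) By compactness, generators are antisymmetric for some inner product. So if the square of a generator is traceless on a subspace invariant under that generator, the generator vanishes there.

(ii) If $Y$ is a linear combination of blocks of generators and $uY=0$, then $\tr Y=0$. For a collection of balls, Lemma~\ref{lem:first} puts $Y$ in $\bigotimes_k\lf_{n_k}$, and $uY=0$ removes the identity component, the only one with a trace. For a single system, the derivative argument of Lemma~\ref{lem:first} gives $f(Y\omega)=0$ whenever $f(\omega)=0$. Schneider and Vidyasagar~\cite{SV} showed that $e^{tY}$ maps a proper cone into itself for all $t\ge0$ if and only if $f(Y\omega)\ge0$ for all $\omega$ in the cone and $f$ in its dual with $f(\omega)=0$. Applied to $\pm Y$, this shows that $e^{tY}$ preserves the partner's compact state space for all real $t$, so $\tr Y=0$.

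(iii) A subsystem with a pure marginal factorises from the rest~\cite{BBLW}: its conditional states average to a pure state, so they all equal it.

\begin{lemma}
\label{lem:pure}
Let $E\subseteq\R^n$ have an orthonormal basis $e_1,\dots,e_l$ with $l\ge2$. If a generator leaves $(\R e_0\oplus E)\ot W$ invariant and acts on it as $\sum_{i\le l}B_i\ot Y_i$, then $Y_1=\dots=Y_l=0$.
\end{lemma}

\begin{proof}
Take $a=e_j$ with $j\le l$ and $\xi=0$ in Lemma~\ref{lem:second}, so that $\Phi=\sum_{i\le l,\,i\neq j}Y_i^2$. Then $f(\Phi\omega)\ge0$ for all $f$, while $u\Phi=0$. Every $f$ belongs to a set of product effects that sums to $u$, so $\Phi=0$. Summing over $j$ gives $\sum_{i\le l}Y_i^2=0$. The square of the restricted generator has trace $2\sum_{i\le l}\tr Y_i^2=0$, and (i) applies.
\end{proof}

\begin{lemma}
\label{lem:noboost}
If the ball is symmetric, every generator has $Y_1=\dots=Y_n=0$ in Eq.~\eqref{eq:first}.
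\end{lemma}

\begin{proof}
Any closed subgroup of the local group acts on generators by conjugation, so the isotypic components of a generator are generators. The compact connected linear groups transitive on spheres are $SO(n)$, $U(k)$, $SU(k)$, $Sp(k)$, $Sp(k)U(1)$ and $Sp(k)Sp(1)$ in their defining representations, $G_2$ on $\R^7$, $\mathrm{Spin}(7)$ on $\R^8$ and $\mathrm{Spin}(9)$ on $\R^{16}$~\cite{MS,Borel,MMPA}. All contain the inversion except $SO(n)$ for odd $n$, $SU(k)$ for odd $k$, and $G_2$. This leaves four cases.

\emph{The inversion.} It changes the sign of the boosts and fixes $\R\1\oplus\sog(n)$. So $\sum_iB_i\ot Y_i$ is a generator, and Lemma~\ref{lem:pure} applies with $E=\R^n$.

\emph{$SO(n)$, $n\ge5$.} The identity, the boosts and $\sog(n)$ carry inequivalent irreducible representations, so the same argument applies.

\emph{$SU(k)$, $k\ge3$.} The diagonal torus acts on the $j$th coordinate plane $E_j$ of $\C^k$ with weights $\pm\epsilon_j$, subject only to $\sum_j\epsilon_j=0$. Its weights on $\sog(2k)$ are $0$ and $\pm\epsilon_p\pm\epsilon_q$ with $p\neq q$. One of these equals $\pm\epsilon_j$ only if $k=3$ and $j\notin\{p,q\}$, and then the corresponding rotation generators annihilate $E_j$. So the component of $X$ with weights $\pm\epsilon_j$ satisfies Lemma~\ref{lem:pure} with $E=E_j$, for each $j$.

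\emph{$G_2$.} Here $\sog(7)=\mathfrak g_2\oplus\{A_q\}$, where $A_qa=q\times a$ is now the octonionic cross product. Since $\R^7$ is absolutely irreducible, the generators of that isotypic type are spanned by families
\[
X_q=B_q\ot Y+A_q\ot Z ,
\]
in which $X_q$ is a generator for every $q\in\R^7$. For orthonormal $p,q$, the part of the generator $[X_p,X_q]$ that maps $\R^7\ot W$ to itself is
\[
(pq\T-qp\T)\ot Y^2+[A_p,A_q]\ot Z^2 .
\]
On the orthogonal complement of $p$, $q$ and $p\times q$, the first matrix vanishes, while $A_p$ and $A_q$ are anticommuting complex structures. The two matrices are therefore linearly independent, so $Y^2$ is a linear combination of blocks. As $uY^2=0$, fact (ii) gives $\tr Y^2=0$. On the invariant subspace $(\R e_0\oplus\R q)\ot W$ the generator $X_q$ acts as $B_q\ot Y$, so $Y=0$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partner}]
By Lemma~\ref{lem:noboost}, $X=\1\ot Y_0+X_{\rm rot}$. The partner's marginal therefore evolves by $e^{tY_0}$, which is a reversible transformation of the partner by the proof of (ii). For pure $\omega$, fact (iii) gives
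\[
e^{tX}v(a)\ot\omega=v(a_t)\ot e^{tY_0}\omega
\]
for some curve $a_t$. Differentiating at $t=0$ shows that $X_{\rm rot}(a\ot\omega)=L_\omega a\ot\omega$ for some $L_\omega\in\sog(n)$. Thus each pure state is a joint eigenvector of the blocks of $X_{\rm rot}$. Distinct joint eigenspaces are linearly independent and the pure states span $W$, so these eigenspaces are the required $W_c$.
\end{proof}

The last step follows the known link between non-entangling reversible interactions and classical degrees of freedom~\cite{RSA}.

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Applying Lemma~\ref{lem:noboost} to each ball gives $X\in\bigotimes_k(\R\1\oplus\sog(n_k))$, and normalisation removes the identity component. The marginal of ball $k$ then evolves by $e^{tL_k}$, where $L_k$ is the term of $X$ acting on that ball alone. By (iii), $e^{tX}=\bigotimes_ke^{tL_k}$ on pure product states. These span the space, so $X$ is local.

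Under the further assumptions, the identity component of the group is therefore $\prod_kSO(n_k)$. It splits the space into the pairwise inequivalent irreducible subspaces $V_S$, for $S\subseteq\{1,\dots,N\}$, with factor $\R^{n_k}$ for $k\in S$ and $\R e_0$ otherwise. A reversible transformation $T$ normalises the identity component, so it permutes the $V_S$. The generators annihilating $V_S$ form $\bigoplus_{k\notin S}\sog(n_k)$, so this permutation of the sets $S$ preserves inclusion. It therefore sends each singleton $\{k\}$ to a singleton $\{\pi(k)\}$.

The $V_{\{k\}}$ component of a state is the Bloch vector $a_k$ of ball $k$. After $T$, ball $\pi(k)$ thus has Bloch vector $O_ka_k$ for a linear bijection $O_k$. Both $O_k$ and its inverse map the unit ball into the unit ball, so $O_k$ is orthogonal. By (iii), $T$ has the stated form on pure product states, and hence everywhere.
\end{proof}

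\section{The 24-cell threshold}
\label{app:24}

Consider the hyperbit states $\lambda a$, with $0<\lambda\le1$ and $a$ one of the $24$ unit vectors $\pm e_i$ and $\tfrac12(\pm1,\pm1,\pm1,\pm1)$, together with the $12$ questions along their axes and all mixtures. Reference~\cite{Hance} shows that this subtheory is preparation contextual~\cite{Spekkens} for $\lambda>2/3$, and asks whether the threshold is lower.

\begin{proposition}
The subtheory is preparation contextual if and only if $\lambda>1/2$.
\end{proposition}

\begin{proof}
In a preparation-noncontextual model the ontic distribution is an affine function of the state. Let $\nu$ be that of the centre. Antipodal states average to the centre, so the state $\lambda a$ has a density $1+y\cdot a$ with respect to $\nu$, where $y\in\R^4$ depends on the ontic state. Positivity puts $y$ in the polytope $|y_i|\le1$, $\sum_i|y_i|\le2$, whose vertices are $\pm e_i\pm e_j$ with $i\neq j$. If $\zeta_a\in[-1,1]$ is the mean response to the question along $a$, comparing the states $\pm\lambda a$ gives $\lambda=\int(y\cdot a)\zeta_a\,d\nu$. Summing over the $12$ axes,
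\[
12\lambda\le\max_y\textstyle\sum_a|y\cdot a|=6 ,
\]
since the maximum is attained at a vertex, where six terms are $1$ and the others $0$.

Conversely, for $\lambda\le1/2$ take the $24$ vertices $y$ as ontic states, with probabilities $(1+2\lambda\,y\cdot a)/24$ and responses $\zeta_x=y\cdot x$. The averages of $y$ and $yy\T$ over the vertices are $0$ and $\tfrac12\1$, so the model gives the required mean $\lambda\,a\cdot x$. It is affine in states and effects, and hence noncontextual.
\end{proof}

\end{document}
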